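\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\title{A Simple Spectral Clustering Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph consists of $k$ expanders of comparable size, each with inner conductance at least $\varphi$ and outer conductance at most $\e$. How quickly can one name the expander that contains a given vertex? For $\e\ll\varphi^3/\log k$, Gluch, Kapralov, Lattanzi, Mousavifar and Sohler (SODA 2021) gave an oracle with query time about $n^{\delta+O(\e/\varphi^2)}$ and preprocessing time about $2^{\poly(k/\e)}n^{1-\delta+O(\e/\varphi^2)}$ that has relative error $O(\e\log k/\varphi^3)$ on every cluster.

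We give a short, self-contained proof of their theorem. The proof also reduces the error to $O(\e/\varphi^2)$ per cluster, makes the preprocessing polynomial in $k/\e$, and needs only $\e\ll\varphi^2/\log k$. Its main step shows that almost all vertices of \emph{every} cluster are embedded close to the center of that cluster. One sampled vertex per cluster and one fixed threshold on dot products then suffice for classification.
\end{abstract}

\section{Introduction}

Spectral clustering maps each vertex $x$ of a graph to a point $f_x$, using the bottom $k$ eigenvectors of the Laplacian, and then groups the points. Computing the eigenvectors requires reading the whole graph. A \emph{spectral clustering oracle} avoids this: after sublinear preprocessing, it returns the cluster of any queried vertex in sublinear time.

Gluch, Kapralov, Lattanzi, Mousavifar and Sohler~\cite{GKLMS} constructed such an oracle with a guarantee on \textbf{every cluster}. This is much more than small total error, which would allow about $\e k$ clusters to be lost entirely. Their proof has two long parts. The first estimates the dot products $\ip{f_x,f_y}$, using tail bounds for eigenvectors, matrix concentration, and perturbation bounds for pseudoinverses. The second enumerates all partitions of a sample to guess the cluster means, carves out clusters in a nested sequence of subspaces, and checks each candidate with a conductance tester. This paper addresses the following question.

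\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering
Can every cluster be recovered just by comparing the query with one sampled vertex per cluster?}}
\end{center}

The answer is yes, and the proof needs none of the tools just listed. It relies only on Cheeger's inequality, elementary linear algebra, and the inequalities of Markov, Chebyshev and Chernoff.

\paragraph{Comparison to later work on clustering oracles.}
To our knowledge, the later constructions either reuse the clustering analysis of~\cite{GKLMS} or prove a statement that does not imply its main theorem. Write $\gamma=\e/\varphi^2$. Shen and Peng~\cite{SP} keep the dot product oracle of~\cite{GKLMS} and compare the query with sampled vertices. They need $\gamma\le1/\poly(k)$ and obtain error $\poly(k)\gamma^{1/3}$ per cluster. Shen, Zhu, Peng and Huang~\cite{SZPH} reduce the memory of the dot product oracle and import the earlier clustering analysis.

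The closest work is that of Kapralov, Kochetkova and Wrzos-Kaminska~\cite{KKW}. They introduced the idea, which we use, of estimating dot products through a polynomial in the random walk matrix with small coefficients. They also classify by comparison with a filtered sample. Their running time has a better dependence on $k$ than ours, but it carries a factor $n^{O(\gamma\log(1/\e))}$, and their guarantee is a total error of $\gamma^{\Omega(1)}n$. Kapralov and Kochetkova~\cite{KK} write such a polynomial in the Bernstein basis, as we do. They solve a harder problem, with arbitrary noise and arbitrary cluster sizes, and obtain error $O(\gamma^{1/50})$ per cluster with exponent $\frac12+O\big(\frac{\log\log(1/\gamma)}{\log(1/\gamma)}\big)$.

\paragraph{Our result: a spectral clustering oracle.}
We work in the model of~\cite{GKLMS}. The graph $G=(V,E)$ is $d$-regular, with $V=[n]$ and $d\le n$. Self-loops are allowed, so graphs of maximum degree $d$ are covered by padding. The $i$-th neighbor of a vertex can be read in constant time. Cluster sizes are within a constant factor of each other. We call this constant $\eta$ and take it to be an integer. Constants in $O(\cdot)$ may depend on $\eta$, and $\Ot(\cdot)$ also hides powers of $\log n$.

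\begin{definition}[$(k,\varphi,\e)$-clustering]
A partition $C_1,\dots,C_k$ of $V$ is a \emph{$(k,\varphi,\e)$-clustering} if the following hold for all $i,j\in[k]$:
\begin{enumerate}
\item $|E(T,C_i\setminus T)|\ge\varphi d|T|$ for every $T\subseteq C_i$ with $|T|\le|C_i|/2$,
\item $|E(C_i,V\setminus C_i)|\le\e d|C_i|$,
\item $|C_i|\le\eta|C_j|$.
\end{enumerate}
\end{definition}

\begin{definition}[Clustering oracle]
A \emph{$(k,\varphi,\e)$-clustering oracle with error $\sigma$} is a randomized algorithm that answers each query $x\in V$ with a label in $[k]$ depending only on $x$, $G$ and the random seed. Let $\wh C_i$ be the set of vertices with label $i$. Whenever $C_1,\dots,C_k$ is a $(k,\varphi,\e)$-clustering of $G$, with probability at least $9/10$ there must be a permutation $\pi$ such that $|C_i\triangle\wh C_{\pi(i)}|\le\sigma|C_i|$ for all $i\in[k]$.
\end{definition}

\begin{theorem}\label{thm:main}
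There is a constant $c=c(\eta)>0$ such that the following holds. Let $k\ge2$, $\varphi\in(0,1)$, $0<\e\le c\varphi^2/\log k$ and $\delta\in(0,1/2]$. Then there is a $(k,\varphi,\e)$-clustering oracle with error $O(\e/\varphi^2)$ and
\begin{itemize}
\item preprocessing time $\Ot\big(k^3\e^{-2}\,n^{1-\delta+O(\e/\varphi^2)}\big)$,
\item query time $\Ot\big(k\e^{-1}\,n^{\delta+O(\e/\varphi^2)}\big)$,
\item space $\Ot\big(k^2\e^{-1}\,n^{1-\delta+O(\e/\varphi^2)}\big)$,
\item $\Ot(k+\e^{-1})$ random bits.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} contains the main theorem of~\cite{GKLMS} (Theorem~3 there). That theorem assumes $\e\ll\varphi^3/\log k$ and allows error $O(\e\log k/\varphi^3)$. Up to polylogarithmic factors and factors depending on $\varphi$, it allows $(k/\e)^{O(1)}$ in front of the same powers of $n$ for query time and space, and $(k/\e)^{O(1)}n^{O(\gamma)}$ random bits. For preprocessing it allows the factor $2^{O(k^4\log^2(k)/\gamma)}$, while ours is $k^3\e^{-2}=\varphi^{-4}k^3\gamma^{-2}\le\varphi^{-4}2^{O(k/\gamma)}$.

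\paragraph{Other related work.}
Counting collisions of random walks goes back to Goldreich and Ron~\cite{GR}, and was applied to $k$ clusters in~\cite{CPS,CKKMP}. Choosing centers whose balls contain many points is a familiar rule~\cite{EKSX}, which Dey, Peng, Rossi and Sidiropoulos~\cite{DPRS} applied to spectral embeddings. Outside the sublinear setting, Sinop~\cite{Sinop} obtained error $O(\sqrt\e)$ per cluster for constant $\varphi$ and arbitrary cluster sizes. From~\cite{GKLMS} we keep the division into a dot product oracle and a rounding step, the use of unequal numbers of walks for the trade-off, walks with limited independence, and random labels for leftover vertices.

\section{Preliminaries}

Fix a graph $G$ with a $(k,\varphi,\e)$-clustering $C_1,\dots,C_k$. Throughout the paper,
\[
\gamma=\frac{\e}{\varphi^2},\qquad m=\frac{n}{\eta k},\qquad \rho=\frac1{100\eta^2},\qquad r=\frac{\rho}{\sqrt m}.
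\]
Thus $m\le|C_i|\le\eta^2m$ for every $i$. We always assume that $\gamma\log k\le c$ for a sufficiently small $c=c(\eta)$. Since $k\ge2$, this makes $\gamma$ small as well. In particular, $\gamma\le1/256$.

Vector norms are Euclidean, and $\one_x$ and $\one_C$ are indicator vectors. Let $A$ be the adjacency matrix, and let $L=I-A/d$ have eigenvalues $0=\lambda_1\le\dots\le\lambda_n\le2$ and orthonormal eigenvectors $u_1,\dots,u_n$. Recall that $v^TLv=\frac1d\sum_{\{x,y\}\in E}(v(x)-v(y))^2$. The lazy random walk has the symmetric transition matrix $M=I-L/2$, whose eigenvalues lie in $[0,1]$.

We use two orthogonal projections of rank $k$. The projection $P$ is onto the span of $u_1,\dots,u_k$. The projection $\Pi$ is onto the span of $\one_{C_1},\dots,\one_{C_k}$, so it replaces a vector by its average on each cluster.

\begin{definition}[Embedding and centers]
The \emph{spectral embedding} of $x\in V$ is $f_x=P\one_x$. The \emph{center} of $C_i$ is $h_i=\one_{C_i}/|C_i|$.
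\end{definition}

In the basis $u_1,\dots,u_k$, the vector $f_x$ is the usual $k$-dimensional embedding. We have $\ip{f_x,f_y}=P(x,y)=f_y(x)$, and $\Pi\one_x=h_i$ for $x\in C_i$. The centers are pairwise orthogonal, and
\begin{equation}\label{eq:centers}
100\rho/m\le\|h_i\|^2\le1/m .
\end{equation}

\begin{fact}[Cheeger's inequality, see~\cite{Chung}]\label{fact:cheeger}
Let $H$ be a $d$-regular graph on a vertex set $C$, with loops allowed, in which at least $\varphi d|T|$ edges leave every set $T$ with $|T|\le|C|/2$. Then every $v\in\R^C$ with average $\bar v$ satisfies
\[
\frac1d\sum_{\{x,y\}\in E(H)}(v(x)-v(y))^2\ge\frac{\varphi^2}2\sum_{x\in C}(v(x)-\bar v)^2 .
\]
\end{fact}

\begin{fact}[Chernoff bounds]\label{fact:chernoff}
Let $X$ be a sum of independent indicators and let $0<\zeta\le1$. If $\E X\ge\mu$, then $\Pr[X\le(1-\zeta)\mu]\le e^{-\zeta^2\mu/2}$. If $\E X\le\mu$, then $\Pr[X\ge(1+\zeta)\mu]\le e^{-\zeta^2\mu/3}$.
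\end{fact}

The next two lemmas are standard. Versions of the first appear in~\cite{PSZ,CKKMP,GKLMS}.

\begin{lemma}\label{lem:gap}
We have $\lambda_k\le2\e$ and $\lambda_{k+1}\ge\varphi^2/2$. Moreover,
\begin{align}
\|v-\Pi v\|^2&\le\frac2{\varphi^2}\,v^TLv&&\text{for all }v\in\R^n,\label{eq:poincare}\\
\|v-\Pi v\|&\le2\sqrt\gamma\,\|v\|&&\text{for all $v$ in the range of $P$.}\label{eq:close}
\end{align}
\end{lemma}
\begin{proof}
Pad each induced graph $G[C_i]$ with loops to make it $d$-regular, apply Fact~\ref{fact:cheeger}, and sum over $i$. This gives~\eqref{eq:poincare}. In particular, $v^TLv\ge\frac{\varphi^2}2\|v\|^2$ on the kernel of $\Pi$, which has dimension $n-k$. For $v=\sum_ia_i\one_{C_i}$, the inequality $(a_i-a_j)^2\le2a_i^2+2a_j^2$ gives
\[
v^TLv\le\frac2d\sum_ia_i^2\,|E(C_i,V\setminus C_i)|\le2\e\|v\|^2 .
\]
Both eigenvalue bounds follow from the min-max principle. Finally, \eqref{eq:close} follows from~\eqref{eq:poincare} and $\lambda_k\le2\e$.
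\end{proof}

\begin{lemma}\label{lem:pairwise}
Let $N\ge2$. From $O(\log N)$ independent uniform elements of a finite abelian group one can generate $N$ pairwise independent uniform elements, each with $O(\log N)$ additions.
\end{lemma}
\begin{proof}
Given $g_0,\dots,g_b$ with $b=\lceil\log_2N\rceil$, put $\omega_a=g_0+\sum_{i=1}^ba_ig_i$ for $a\in\{0,1\}^b$. For $a\ne a'$, the difference $\omega_{a'}-\omega_a$ is uniform and is determined by $g_1,\dots,g_b$. Conditioned on $g_1,\dots,g_b$, the element $\omega_a$ is still uniform.
\end{proof}

\section{Technical overview}

\subsection{Geometry of the embedding}

Inequality~\eqref{eq:close} bounds the variance of the embedding in each direction. It does not prevent the points of a single cluster from scattering in many orthogonal directions. Section~3.2.1 of~\cite{GKLMS} describes a point configuration of this kind, and the nested subspaces of that paper are designed to handle it.

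We show that, under the hypothesis of the theorem, no graph produces such a configuration. Consider a walk of length $t\approx\log(k)/\varphi^2$. It is too short to mix, but suppose that we record only the \emph{cluster} in which it ends. This is a map of rank $k$, so $t$ steps suffice to remove the contribution of $u_{k+1},\dots,u_n$. Since $\e t\ll1$, the walk barely changes the contribution of $u_1,\dots,u_k$. Hence $f_x$ is typically determined, up to a small error, by the distribution of the final cluster. For most starting points in every cluster, the walk is likely to end in the cluster where it began. So most of every cluster is embedded near its center (Lemma~\ref{lem:good}). The remaining points cannot accumulate anywhere away from the origin (Lemma~\ref{lem:bad}). A sampled point with large norm and many close neighbors is therefore a valid representative of some cluster.

\subsection{Dot product access}

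Following~\cite{KKW}, we approximate $P$ by a combination of high powers of $M$, and estimate the entries of each power by counting collisions. The cost is governed by the size of the coefficients. To keep them small, we first group about $1/\e$ steps into one. The resulting matrix has eigenvalues that are either at least $7/8$ or at most $e^{-\Omega(1/\gamma)}$. The polynomial that describes a majority vote of $O(1+\gamma\log n)$ coins now rounds these eigenvalues well enough, and its coefficients are $O(n^{O(\gamma)})$. The variance bound that we need holds for every starting vertex and follows directly from~\eqref{eq:close} (Lemma~\ref{lem:flat}).

\section{Properties of the spectral embedding}

Call a vertex $x\in C_i$ \emph{good} if $\|f_x-h_i\|\le r$, and \emph{bad} otherwise. Let $B$ be the set of bad vertices.

\subsection{Every cluster is concentrated}

\begin{lemma}\label{lem:good}
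For every $i\in[k]$ we have $|B\cap C_i|\le\beta|C_i|$, where $\beta=576\gamma/\rho^2=O(\gamma)$.
\end{lemma}
\begin{proof}
Let $t=\lceil2\ln(k/\gamma)/\varphi^2\rceil$ and $\alpha=2\sqrt\gamma+\e t$. Then
\[
\alpha\le2\sqrt\gamma+2\gamma\ln k+2\gamma\ln(1/\gamma)+\gamma\le\rho/16
\]
if $c$ is small enough. Write $C=C_i$. For $x\in C$, let $\esc(x)=1-(M^t\one_C)(x)$ be the probability that a $t$-step walk from $x$ ends outside $C$, and let $w(x)=\|\Pi M^t(I-P)\one_x\|$. We start from the identity
\[
f_x-h_i=(f_x-\Pi M^tf_x)+(\Pi M^t\one_x-h_i)-\Pi M^t(I-P)\one_x .
\]
The first term has norm at most $\|f_x-\Pi f_x\|+\|f_x-M^tf_x\|\le\alpha\|f_x\|$. Here we used~\eqref{eq:close} and the fact that the eigenvalues of $M^t$ on the range of $P$ are at least $(1-\e)^t\ge1-\e t$. The vector $\Pi M^t\one_x$ is the expected center of the cluster in which the walk ends, so the second term has norm at most $2\esc(x)/\sqrt m$. Since $\|f_x\|\le\|f_x-h_i\|+1/\sqrt m$, we obtain
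\[
(1-\alpha)\|f_x-h_i\|\le\frac{\alpha+2\esc(x)}{\sqrt m}+w(x).
\]
If $w(x)\le r/8$ and $\esc(x)\le\rho/8$, then the right side is at most $7r/16$, and $x$ is good. It remains to count the vertices of $C$ that violate one of these two conditions.

\textbf{Vertices with large $w(x)$.} The matrix $\Pi M^t(I-P)$ has rank at most $k$ and operator norm at most $(1-\varphi^2/4)^t$. Hence
\[
\sum_{x\in C}w(x)^2\le\|\Pi M^t(I-P)\|_F^2\le ke^{-t\varphi^2/2}\le\gamma .
\]
So at most $64\gamma/r^2\le64\gamma|C|/\rho^2$ vertices of $C$ have $w(x)>r/8$.

\textbf{Vertices with large $\esc(x)$.} We have $\one_C^TL\one_C\le\e|C|$ and $I-M^t\preceq t(I-M)=tL/2$. Thus the average $\mu$ of $\esc$ over $C$ satisfies
\[
\mu=\frac{\one_C^T(I-M^t)\one_C}{|C|}\le\frac{\e t}2\le\frac\rho{16}.
\]
Applying~\eqref{eq:poincare} to $M^t\one_C$ and using $M^tLM^t\preceq L$, we get
\[
\sum_{x\in C}(\esc(x)-\mu)^2\le\|(I-\Pi)M^t\one_C\|^2\le\frac2{\varphi^2}\one_C^TL\one_C\le2\gamma|C| .
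\]
So at most $512\gamma|C|/\rho^2$ vertices of $C$ have $\esc(x)>\rho/8$.
\end{proof}

\subsection{Bad vertices do not form a cluster}

When $k$ is large, the set $B$ may be larger than any cluster. However, few bad vertices have a large component in any one direction. For $y\in V$, let
\[
B_y=\{x\in B:\ip{f_x,f_y}>r\|f_y\|\}.
\]

\begin{lemma}\label{lem:bad}
For every $y\in V$ we have $|B_y|\le(8\gamma+2\beta)/r^2=O(\gamma m)$.
\end{lemma}
\begin{proof}
If $f_y=0$, then $B_y$ is empty. Otherwise, recall that $\ip{f_x,f_y}=f_y(x)$ and that $\Pi f_y$ is constant on each cluster. By~\eqref{eq:close} and Lemma~\ref{lem:good},
\[
|B_y|\,r^2\|f_y\|^2\le\sum_{x\in B}f_y(x)^2\le2\|f_y-\Pi f_y\|^2+2\sum_{x\in B}(\Pi f_y)(x)^2\le(8\gamma+2\beta)\|f_y\|^2.\qedhere
\]
\end{proof}

\section{A dot product oracle}

Our algorithm only needs dot products in which one of the two vertices is known at preprocessing time. This section provides them.

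\begin{theorem}\label{thm:dot}
Let $\delta\in(0,1/2]$. There is a random function $K:V\times V\to\R$, determined by $G$ and a seed of $\Ot(1/\e)$ independent uniform elements of $\Z_{2d}$, such that with probability at least $0.99$,
\begin{equation}\label{eq:K}
|K(x,y)-\ip{f_x,f_y}|\le r^2\qquad\text{for all }x,y\in V.
\end{equation}
Given the seed and $y\in V$, one can build a table for $y$ in time and space $\Ot(\e^{-1}n^{1-\delta+O(\gamma)})$. With this table, $K(x,y)$ can be computed for any $x\in V$ in time $\Ot(\e^{-1}n^{\delta+O(\gamma)})$.
\end{theorem}

Set
\[
\tau=\Big\lfloor\frac1{8\e}\Big\rfloor,\qquad W=M^\tau,\qquad \ell=\big\lceil32\gamma\ln n+\log_2(50/\rho^2)\big\rceil,\qquad\kappa=\frac{25}m .
\]
Then $2^\ell=O(n^{O(\gamma)})$ and $2^{-\ell}\kappa\le r^2/2$. Let $z_i=(1-\lambda_i/2)^\tau\in[0,1]$ be the eigenvalues of $W$. Since $\frac1{16\e}\le\tau\le\frac1{8\e}$, Lemma~\ref{lem:gap} gives
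\begin{equation}\label{eq:W}
z_i\ge\frac78\quad\text{for }i\le k,\qquad\qquad z_i\le e^{-1/(64\gamma)}\le\frac1{32}\quad\text{for }i>k .
\end{equation}

\subsection{Long walks spread out from every vertex}

\begin{lemma}\label{lem:flat}
For every $x\in V$ we have $\|W^\ell\one_x\|^2\le\kappa$. For every $j\ge2\ell$, all entries of $W^j$ are at most $\kappa$.
\end{lemma}
\begin{proof}
Let $v=W^\ell\one_x$. By~\eqref{eq:W}, $\|v-Pv\|\le e^{-\ell/(64\gamma)}\le n^{-1/2}\le m^{-1/2}$. Since $v$ is a probability vector, $\Pi v$ is a convex combination of centers, and so $\|\Pi v\|\le m^{-1/2}$. By~\eqref{eq:close} and $2\sqrt\gamma\le1/2$,
\[
\|Pv\|\le2\|\Pi Pv\|\le2\|\Pi v\|+2\|v-Pv\|\le4m^{-1/2}.
\]
Hence $\|v\|\le5m^{-1/2}=\sqrt\kappa$. By Cauchy--Schwarz, $W^{2\ell}(x,y)=\ip{W^\ell\one_x,W^\ell\one_y}\le\kappa$. Each entry of a higher power of $W$ is a convex combination of entries of $W^{2\ell}$.
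\end{proof}

\subsection{The majority polynomial}

Let $p(z)$ be the probability of seeing at least $4\ell$ heads among $8\ell$ independent coins, each showing heads with probability $z$. This is the classical amplification polynomial (see, e.g.,~\cite{BNRW}):
\[
p(z)=\sum_{j=4\ell}^{8\ell}\binom{8\ell}{j}z^j(1-z)^{8\ell-j}=\sum_{j=4\ell}^{8\ell}c_jz^j .
\]
The coefficients $c_j$ are integers, and $\sum_j|c_j|\le\sum_j\binom{8\ell}j2^{8\ell-j}\le3^{8\ell}$.

\begin{lemma}\label{lem:poly}
Every entry of $p(W)-P$ has absolute value at most $2^{-\ell}\kappa$.
\end{lemma}
\begin{proof}
A union bound over the at most $4^{4\ell}$ sets of $4\ell$ coins gives $p(z)\le(4z)^{4\ell}$ and $1-p(z)\le(4(1-z))^{4\ell}$ for $z\in[0,1]$. If $z\le1/32$, then $(4z)^4\le z^2/2$. If $z\ge7/8$, then $(4(1-z))^4\le1/16\le z^2/2$. By~\eqref{eq:W}, the eigenvalue of $p(W)-P$ on $u_i$ therefore has absolute value at most $2^{-\ell}z_i^{2\ell}$, for every $i$. By Cauchy--Schwarz and Lemma~\ref{lem:flat},
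\[
|(p(W)-P)(x,y)|\le2^{-\ell}\sum_{i=1}^nz_i^{2\ell}|u_i(x)||u_i(y)|\le2^{-\ell}\|W^\ell\one_x\|\,\|W^\ell\one_y\|\le2^{-\ell}\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dot}}

\begin{proof}
\textbf{The estimator.} Let $Q=12\cdot4^\ell\cdot3^{16\ell}=O(n^{O(\gamma)})$, $R=\lceil Qn^\delta\rceil$ and $R'=\lceil Qn^{1-\delta}\rceil$. A string in the group $\Z_{2d}^{6\ell\tau}$ specifies a lazy walk from any starting vertex: the symbol $i\in\{1,\dots,d\}$ means ``move to the $i$-th neighbor'', and the other $d$ symbols mean ``stay''. Apply Lemma~\ref{lem:pairwise} twice, independently, to get a family of $R$ strings and a family of $R'$ strings. The same two families are used for all $x$ and $y$.

For $a\in[R]$, let $X_a$ be the position after $2\ell\tau$ steps of the walk from $x$ given by the $a$-th string of the first family. For $b\in[R']$ and $4\ell\le j\le8\ell$, let $Y_b^j$ be the position after $(j-2\ell)\tau$ steps of the walk from $y$ given by the $b$-th string of the second family. Define
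\[
Z_j=\frac{|\{(a,b):X_a=Y_b^j\}|}{RR'},\qquad\qquad Z=\sum_{j=4\ell}^{8\ell}c_jZ_j .
\]
Let $K(x,y)$ be the median of $O(\log n)$ independent copies of $Z$.

\textbf{Correctness.} We have $\E Z_j=\ip{W^{2\ell}\one_x,W^{j-2\ell}\one_y}=W^j(x,y)$, so $\E Z=p(W)(x,y)$. By Lemma~\ref{lem:flat}, each $X_a$ and each $Y_b^j$ takes any given value with probability at most $\kappa$. Hence the event $X_a=Y_b^j$ has probability at most $\kappa$. Fix $j$ and consider these events for two pairs $(a,b)$ and $(a',b')$. If $a\ne a'$ and $b\ne b'$, the four positions involved are independent, and so are the two events. If the pairs agree in exactly one coordinate, both events occur only when three independent positions coincide, which has probability at most $\kappa^2$. Since $\kappa\ge1/n$, it follows that
\[
\Var Z_j\le\frac{\kappa}{RR'}+\frac{\kappa^2}R+\frac{\kappa^2}{R'}\le\frac{3\kappa^2}Q .
\]
By the triangle inequality for standard deviations, $\sqrt{\Var Z}\le3^{8\ell}\kappa\sqrt{3/Q}=2^{-\ell}\kappa/2$. Chebyshev's inequality and Lemma~\ref{lem:poly} now show that $|Z-P(x,y)|\le2\cdot2^{-\ell}\kappa\le r^2$ with probability at least $3/4$. By Fact~\ref{fact:chernoff}, the median violates this bound with probability at most $1/(100n^2)$. A union bound over all pairs gives~\eqref{eq:K}.

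\textbf{Space and runtime.} Each string has length $6\ell\tau=\Ot(1/\e)$, and the seed consists of $O(\log^2n)$ strings. For each copy of $Z$, the table for $y$ stores the nonzero entries of the integer vector $v_y=\sum_j\sum_bc_j\one_{Y_b^j}$ as a sorted list. There are $O(\ell R')$ such entries, each of $O(\log n)$ bits, and computing them takes $R'$ walks. Evaluating $Z=\frac1{RR'}\sum_av_y(X_a)$ then takes $R$ walks and $R$ lookups.
\end{proof}

\section{The algorithm and its analysis}

\subsection{The algorithm}

Set $\theta=50\rho/m$, $q=\lceil12\ln(200n)\rceil$ and $s=2\eta kq$. Elements of the sample $S$ below are always counted with multiplicity. We call $y\in S$ \emph{dense} if $K(y,y)\ge\theta$ and at least $q$ elements $x\in S$ satisfy
\begin{equation}\label{eq:dense}
K(x,x)+K(y,y)-2K(x,y)\le8r^2 .
\end{equation}

\begin{algorithm}[H]
\caption{\textsc{Preprocess}$(G)$}
\begin{algorithmic}[1]
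\State Draw the seed of $K$ (Theorem~\ref{thm:dot})
\State Draw a sample $S$ of $s$ independent uniform vertices, and build the table of each of them
\For{each dense $y\in S$ in turn, until $k$ representatives have been chosen}
  \If{$K(y,y')<\theta$ for every representative $y'$ chosen so far}
    \State append $y$ to the list $y_1,y_2,\dots$ of representatives
  \EndIf
\EndFor
\State Fix the default labels $g$ as described below
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{Query}$(x)$}
\begin{algorithmic}[1]
\If{$K(x,y_i)\ge\theta$ for some representative $y_i$}
  \State \Return the smallest such $i$
\EndIf
\State \Return $g(x)$
\end{algorithmic}
\end{algorithm}

Let $U$ be the set of vertices for which \textsc{Query} reaches its last line. The default labels serve only to spread $U$ evenly. If $n\ge k^2/\gamma$, then $g:V\to[k]$ has pairwise independent uniform values, generated by Lemma~\ref{lem:pairwise} in the group $\Z_k$. If $n<k^2/\gamma$, we compute $U$ explicitly and store the labels $1,2,\dots,k,1,2,\dots$ for its elements.

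\subsection{Finding the representatives}

Say that a vertex $x$ is \emph{near} $C_i$ if $\|f_x-h_i\|\le5r$. The goal of this subsection is Lemma~\ref{lem:reps}, which says that we find one representative near each cluster. We first check that the threshold $\theta$ separates such vertices and that the sample is typical.

\begin{lemma}\label{lem:test}
Assume~\eqref{eq:K}. If $x$ is near $C_i$ and $y$ is near $C_j$, then $K(x,y)\ge\theta$ if and only if $i=j$.
\end{lemma}
\begin{proof}
By~\eqref{eq:centers} and~\eqref{eq:K}, we have $|K(x,y)-\ip{h_i,h_j}|\le10r/\sqrt m+25r^2+r^2\le11\rho/m<\theta$. The product $\ip{h_i,h_j}$ is at least $2\theta$ if $i=j$, and is zero otherwise.
\end{proof}

Taking $x=y$ shows that no vertex is near two clusters.

\begin{lemma}\label{lem:sample}
With probability at least $0.99$, the sample $S$ contains at least $q$ good vertices from every cluster, and fewer than $q$ vertices from every set $B_y$, $y\in V$.
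\end{lemma}
\begin{proof}
For small enough $c$, Lemmas~\ref{lem:good} and~\ref{lem:bad} show that each cluster has at least $3m/4$ good vertices and that $|B_y|\le m/4$. As $s/n=2q/m$, the expected numbers of samples in these sets are at least $3q/2$ and at most $q/2$, respectively. By Fact~\ref{fact:chernoff}, each of the $k+n\le2n$ requirements fails with probability at most $e^{-q/12}\le1/(200n)$.
\end{proof}

\begin{lemma}\label{lem:reps}
Assume~\eqref{eq:K} and the conclusion of Lemma~\ref{lem:sample}. Then \textsc{Preprocess} chooses $k$ representatives, one near each cluster.
\end{lemma}
\begin{proof}
The left side of~\eqref{eq:dense} differs from $\|f_x-f_y\|^2$ by at most $4r^2$.

\textbf{Every good $y\in S$ is dense.} Lemma~\ref{lem:test} gives $K(y,y)\ge\theta$. The sample contains at least $q$ good vertices $x$ from the cluster of $y$. Each of them has $\|f_x-f_y\|^2\le4r^2$ and so satisfies~\eqref{eq:dense}.

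\textbf{Every dense $y$ is near some cluster.} We have $\|f_y\|^2\ge\theta-r^2\ge25r^2$. Every $x$ that satisfies~\eqref{eq:dense} has $\|f_x-f_y\|\le\sqrt{12}\,r<4r$, and hence
\[
\ip{f_x,f_y}\ge\|f_y\|\big(\|f_y\|-\|f_x-f_y\|\big)>r\|f_y\| .
\]
So such an $x$ either is good or lies in $B_y$. At least $q$ samples satisfy~\eqref{eq:dense} and fewer than $q$ lie in $B_y$, so one of them is good. By the triangle inequality, $y$ is near the cluster of this sample.

Thus every representative is near a cluster, and by Lemma~\ref{lem:test} these clusters are distinct. Suppose that no representative is near $C_i$. Then fewer than $k$ are chosen, so the loop examines a good sample from $C_i$. By Lemma~\ref{lem:test} it appends this sample, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
All random choices are made in \textsc{Preprocess}. The answers of \textsc{Query} therefore define a partition $\wh C_1,\dots,\wh C_k$ of $V$ that depends only on $G$ and the seed.

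\textbf{Correctness.} With probability at least $0.98$, the assumptions of Lemma~\ref{lem:reps} hold. Renumber the clusters so that $y_i$ is near $C_i$. By Lemma~\ref{lem:test}, every good vertex receives the label of its own cluster, and $U\subseteq B$. If a bad vertex $x$ has $K(x,y_i)\ge\theta$, then
\[
\ip{f_x,f_{y_i}}\ge\theta-r^2>2\rho/m\ge r\big(m^{-1/2}+5r\big)\ge r\|f_{y_i}\|,
\]
so $x\in B_{y_i}$. Consequently,
\[
C_i\triangle\wh C_i\ \subseteq\ (B\cap C_i)\ \cup\ B_{y_i}\ \cup\ \{x\in U:g(x)=i\}.
\]
The first two sets have size $O(\gamma m)$ by Lemmas~\ref{lem:good} and~\ref{lem:bad}. For the third, let $N=\max_j|B\cap C_j|=O(\gamma m)$, so that $|U|\le|B|\le kN$.
\begin{itemize}
\item If $n<k^2/\gamma$, each label is given to at most $\lceil|U|/k\rceil\le N$ vertices of $U$.
\item If $n\ge k^2/\gamma$, the number of $x\in B$ with $g(x)=i$ has mean and variance at most $N$. By Chebyshev's inequality and a union bound, with probability at least $0.99$ all $k$ of these numbers are at most $N+10\sqrt{kN}$. This is $O(\gamma m)$, because $k\le\gamma n/k=\eta\gamma m$.
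\end{itemize}
Hence, with probability at least $0.97$, we have $|C_i\triangle\wh C_i|\le O(\gamma m)\le O(\e/\varphi^2)|C_i|$ for all $i$.

\textbf{Space and runtime.} \textsc{Preprocess} builds $s=\Ot(k)$ tables and evaluates $K$ on at most $s^2$ pairs of samples. When $n<k^2/\gamma$, it makes at most $nk\le k^3/\e$ further evaluations and stores at most $k^2/\e$ default labels. A query makes at most $k$ evaluations. In every evaluation the second argument lies in $S$, so its table is available. The stated bounds follow from Theorem~\ref{thm:dot} and $\delta\le1-\delta$.

\textbf{Random bits.} We draw $\Ot(1/\e)$ uniform elements of $\Z_{2d}$, $\Ot(k)$ uniform vertices, and $O(\log n)$ uniform elements of $\Z_k$. Rejection sampling produces all of them from an expected number $\Ot(k+1/\e)$ of fair bits. If it uses more than $100$ times this bound, we stop and give every vertex the label $1$. By Markov's inequality this has probability at most $0.01$. The oracle therefore succeeds with probability at least $0.96$.
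\end{proof}

\begin{thebibliography}{CKK{\etalchar}18}

\bibitem[BNRW07]{BNRW}
H.~Buhrman, I.~Newman, H.~R\"ohrig and R.~de~Wolf.
Robust polynomials and quantum algorithms.
\emph{Theory of Computing Systems}, 2007.

\bibitem[Chu97]{Chung}
F.~Chung.
\emph{Spectral Graph Theory}.
American Mathematical Society, 1997.

\bibitem[CKK+18]{CKKMP}
A.~Chiplunkar, M.~Kapralov, S.~Khanna, A.~Mousavifar and Y.~Peres.
Testing graph clusterability: algorithms and lower bounds.
In \emph{FOCS}, 2018.

\bibitem[CPS15]{CPS}
A.~Czumaj, P.~Peng and C.~Sohler.
Testing cluster structure of graphs.
In \emph{STOC}, 2015. arXiv:1504.03294.

\bibitem[DPRS19]{DPRS}
T.~K.~Dey, P.~Peng, A.~Rossi and A.~Sidiropoulos.
Spectral concentration and greedy $k$-clustering.
\emph{Computational Geometry}, 2019. arXiv:1404.1008.

\bibitem[EKSX96]{EKSX}
M.~Ester, H.-P.~Kriegel, J.~Sander and X.~Xu.
A density-based algorithm for discovering clusters in large spatial databases with noise.
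In \emph{KDD}, 1996.

\bibitem[GKL+21]{GKLMS}
G.~Gluch, M.~Kapralov, S.~Lattanzi, A.~Mousavifar and C.~Sohler.
Spectral clustering oracles in sublinear time.
In \emph{SODA}, 2021. arXiv:2101.05549.

\bibitem[GR11]{GR}
O.~Goldreich and D.~Ron.
On testing expansion in bounded-degree graphs.
In \emph{Studies in Complexity and Cryptography}, Springer, 2011.

\bibitem[KK26]{KK}
M.~Kapralov and E.~Kochetkova.
Sublinear time clustering: taming random walks in arbitrary noise.
arXiv:2612.37239, 2026.

\bibitem[KKW26]{KKW}
M.~Kapralov, E.~Kochetkova and W.~Wrzos-Kaminska.
Spectral clustering in birthday paradox time.
arXiv:2601.05883, 2026.

\bibitem[PSZ17]{PSZ}
R.~Peng, H.~Sun and L.~Zanetti.
Partitioning well-clustered graphs: spectral clustering works!
\emph{SIAM Journal on Computing}, 2017. arXiv:1411.2021.

\bibitem[Sin16]{Sinop}
A.~K.~Sinop.
How to round subspaces: a new spectral clustering algorithm.
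In \emph{SODA}, 2016. arXiv:1503.00827.

\bibitem[SP23]{SP}
R.~Shen and P.~Peng.
A sublinear-time spectral clustering oracle with improved preprocessing time.
In \emph{NeurIPS}, 2023. arXiv:2310.17878.

\bibitem[SZPH26]{SZPH}
R.~Shen, X.~Zhu, P.~Peng and Z.~Huang.
Sublinear spectral clustering oracle with little memory.
In \emph{ICLR}, 2026. arXiv:2604.14981.

\end{thebibliography}
\end{document}
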